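# Area Criterion for the BKT Transition of the XY-Model on Sierpiński Carpets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the classical XY-model on Sierpiński carpets whose construction parameters may change from one level to the next. We prove that a Berezinskii-Kosterlitz-Thouless (BKT) phase exists if and only if the carpet has positive area. For zero area, correlations decay exponentially at every positive temperature. For positive area, the low-temperature correlations lie between two powers of the distance, although the lattice has holes of unbounded size. Both cases occur among infinitely ramified carpets of fractal dimension two.

*Keywords:* Fractals; XY-model; BKT transition; effective resistance

## 1. Introduction

On a periodic planar lattice the XY-model has a low-temperature phase with algebraically decaying correlations. A fractal lattice has holes on arbitrarily large scales, and it is natural to ask which geometric property decides whether this phase survives. Gefen, Aharony and Mandelbrot [1] argued that continuous spins have no long-range order on carpets of fractal dimension $D<2$. Mitrović and Przedborski [2] found Monte Carlo evidence that the standard carpet has no BKT transition either, and suggested that the cause is $D<2$. Koma and Tasaki [3] had proved exponential decay at all temperatures whenever the number of sites at graph distance $r$ from any site is at most $Cr^{D-1}$ with $D<2$.

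The existence of the BKT phase is harder to establish. Fröhlich and Spencer [4] proved it for the square lattice. Later proofs treat periodic planar graphs [5,6], and precise asymptotics have been obtained for the square-lattice Villain model [7]. The phase also persists, for disorder-averaged correlations, on supercritical percolation clusters [8,9], where large holes are exponentially rare. None of these results applies to a carpet with infinitely many levels of holes.

Here we settle the question for the carpets of Ref. 1 with arbitrary level-dependent parameters. Fix integers $b_n,l_n$ with $1\le l_n\le b_n-2$ and $b_n-l_n$ even. The carpet of order 0 is one unit cell. The carpet of order $n$ is a $b_n\times b_n$ array of carpets of order $n-1$ with the central $l_n\times l_n$ copies left out. Put

$$L_n=b_1\cdots b_n,\qquad s_n=l_nL_{n-1},\qquad \varepsilon_n=\frac{l_n}{b_n},\qquad \delta_n=\prod_{j\le n}(1-\varepsilon_j^2).$$

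The carpet of order $n$ has side $L_n$, a central hole of side $s_n$, and $N_n=\delta_nL_n^2$ cells. The limiting fractal in the unit square has area $\delta=\lim\delta_n$, which is positive exactly when $\sum\varepsilon_n^2<\infty$. The carpet of Ref. 2 has $b_n=3$ and $l_n=1$.

We place a spin at the center of each cell of the carpet of order $m$ and join cells that share a side. The Hamiltonian, with open boundary condition, is

$$H=-J\sum_{\langle u,v\rangle}\cos(\theta_u-\theta_v),\qquad J>0 .$$

Write $\beta=J/k_BT$ and $\Gamma_m(x,y)=\langle\cos(\theta_x-\theta_y)\rangle$. Let $R_m(x,y)$ be the effective resistance when every bond is a unit resistor.

**Theorem.** *The following bounds hold uniformly in $m$ and in the sites $x\ne y$.*

*(a) For every $T>0$ and $\eta<1/(2\pi\beta\delta)$, there is $C'$ with $\Gamma_m(x,y)\le C'|x-y|^{-\eta}$. If $k_BT>2\pi\delta J$, then $\Gamma_m(x,y)$ decays exponentially in $|x-y|$. In particular, if $\sum\varepsilon_n^2=\infty$, the decay is exponential at every $T>0$.*

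*(b) If $\sum\varepsilon_n^2<\infty$, there are $\beta_0$ and $C$ such that for all $\beta\ge\beta_0$,*

$$\Gamma_m(x,y)\ \ge\ e^{-6R_m(x,y)/\beta}\ \ge\ (1+|x-y|)^{-C/\beta}.\tag{1}$$

Part (a) extends the method of Ref. 3. The main new result is (b). The same summability condition governs Poincaré inequalities on continuum carpets with $l_n=1$, as shown by Mackay, Tyson and Wildrick [10], but we do not use their theorem.

Section 2 develops the multiscale calculation needed for (b). Section 3 completes the proof and discusses its consequences, and Section 4 summarizes.

## 2. Calculation

In this section $\sum\varepsilon_n^2<\infty$. Constants $C,c>0$ may change from line to line and depend only on the sequence $(b_n,l_n)$.

We first reduce the problem to the Villain model and pass to its dual integer heights. We then remove the integer constraints one scale at a time. The use of convex combinations, spin waves and a final Jensen inequality comes from Fröhlich and Spencer [4]. The separation into charged and neutral terms is familiar from renormalization group work [11]. To handle the holes, we keep the constraint on each hole until the running scale reaches its size, and we absorb all neutral terms into a convex potential.

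### 2.1. Comparison with the Villain model

The Villain model has bond weight $v_\kappa(\theta)=\sum_{j\in\mathbb Z}e^{-\kappa j^2/2}e^{ij\theta}$. Denote its two-point function by $\Gamma^{\rm V}$.

**Lemma 1.** *If $\beta$ exceeds an absolute constant and $\kappa=10/\beta$, then $\Gamma(x,y)\ge\Gamma^{\rm V}(x,y)$ on every finite graph.*

*Proof.* Let $w(\theta)=e^{\beta\cos\theta}/I_0(\beta)$. Following Ginibre [12], write $\Gamma-\Gamma^{\rm V}$ as an integral over independent XY and Villain configurations $\theta,\theta'$, and substitute $\theta=\phi-\psi$, $\theta'=\phi+\psi$. Up to a positive factor the result is

$$\iint\sin(\phi_x-\phi_y)\sin(\psi_x-\psi_y)\prod_{\langle u,v\rangle}Q(\phi_u-\phi_v,\psi_u-\psi_v)\,d\phi\,d\psi ,$$

where $Q(p,q)=w(p-q)v_\kappa(p+q)$. Products of positive semidefinite kernels are positive semidefinite, so it suffices to show that $Q$ is such a kernel.

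Hartman and Watson [13] proved that $w=\int v_s\,\nu(ds)$ for a probability measure $\nu$ on $(0,\infty)$. This representation is also used in Refs. 6 and 9. In the Fourier basis, $Q$ therefore has entries

$$Q_{nn'}=\int e^{-s(n^2+n'^2)/4}\,e^{-(\kappa-s)j^2/2}\,\nu(ds)\quad\text{if }n-n'=2j,$$

and zero entries when $n-n'$ is odd. Put $\tau=\kappa/2$ and $\mu=\min v_\tau$. By the semigroup property, $v_s\ge\mu$ for all $s\ge\tau$. For a test vector $(c_n)$ let $S=\sum|c_n|^2e^{-\tau n^2/2}$.

For $s\le\tau$, the second exponential is, on each parity class, a Toeplitz matrix with symbol $v_{\kappa-s}\ge\mu$. The quadratic form of the integrand is then at least $\mu S$. For $s>\tau$, the entries are positive and bounded by their values at $s=\tau$, so the form is at least $-v_\tau(0)S$.

Thus it is enough that $(1-p_*)\mu\ge p_*v_\tau(0)$, where $p_*=\nu((\tau,\infty))$. We have

$$p_*\mu\le w(\pi)\le C\sqrt\beta\,e^{-2\beta}.$$

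Poisson summation gives $\mu\ge\sqrt{2\pi/\tau}\,e^{-\pi^2/2\tau}$ and $v_\tau(0)\le C/\sqrt\tau$. Since $\tau=5/\beta$,

$$p_*\le p_*v_\tau(0)/\mu\le Ce^{-(2-\pi^2/5)\beta}.$$

This tends to zero because $\pi^2<10$. ∎

### 2.2. Heights, resistances and spin waves

An *$n$-square* is one of the copies of the order-$n$ carpet inside the order-$m$ carpet. Its closed central square of side $s_n$ is a *hole of level $n$*. The holes are disjoint, and none meets the closed exterior of the carpet.

Call the corners of all unit cells in the plane, and the midpoints of their sides, *nodes*. Call the half-sides *links*. The *faces* are the holes, the exterior (regarded as having infinite side), and the remaining corners (of side zero). Let $\Omega$ be the space of real functions on nodes that are constant on each face. Let $\Omega_0$ be the subspace that vanishes on the exterior.

Choose a path of bonds from $x$ to $y$. For each of its bonds, put $A_\ell=\pm1$, according to orientation, on one of the two links crossing that bond. Put $A_\ell=0$ elsewhere. Fourier expansion expresses $\Gamma^{\rm V}$ as a ratio of sums over integer flows, and a source-free integer flow is the rotated gradient of integer heights on the faces. Hence

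$$\Gamma^{\rm V}(x,y)=\frac{Z^A}{Z^0},\qquad Z^A=\int_{\Omega_0}e^{-\kappa\mathcal E^A(h)/2}\prod_F\delta_{\mathbb Z}(h_F)\,dh,\qquad \mathcal E^A(h)=2\sum_\ell(\nabla_\ell h+A_\ell)^2 .\tag{2}$$

Here $F$ runs over bounded faces and $\delta_{\mathbb Z}$ is the Dirac comb. Integrating out the real midpoint variables recovers the weight $e^{-\kappa j^2/2}$ for a bond carrying flow $j$, up to a constant. By Thomson's principle,

$$\min_{\Omega_0}\mathcal E^A=R_m(x,y).\tag{3}$$

We write $\mathcal E=\mathcal E^0$. A subscript $X$ restricts the sum to links in $X$.

For a function $u$ on the corners of a square, let $e(u)$ be half the sum of its four squared increments along the sides.

**Lemma 2.** *A function $u$ on the corners of an $n$-square extends to the corners of its $(n-1)$-squares so that it is affine along each side, constant on the central hole, and within the range of its original values. The sum of $e$ over the $(n-1)$-squares is at most $(1+C\varepsilon_n^2)e(u)$.*

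*Proof.* Interpolate bilinearly. By convexity the sum of $e$ over all $b_n^2$ subsquares is at most $e(u)$, and each increment is at most $C\sqrt{e(u)}/b_n$.

Now replace $u$ by $(1-\chi)u+\chi\,u(\text{center})$. Here $\chi=1$ on the hole, and $\chi$ decreases linearly to zero at the boundary of the concentric square of side $\min(3s_n,L_n)$. If $\varepsilon_n\le1/3$, the increments obey the same bound with a larger constant, and at most $9l_n^2$ subsquares are affected. The finitely many remaining levels are covered by enlarging $C$. ∎

**Lemma 3.** *For $x\ne y$, $R_m(x,y)\le C\ln(1+|x-y|)$.*

*Proof.* Consider first the frame-shaped graph formed by the $(n-1)$-squares of one $n$-square. Two of its vertices at distance $d$ have resistance at most $C\ln(2+d)$. Indeed, for $\varepsilon_n\le1/3$ the frame is a union of four lattice rectangles of aspect ratio at most 3, in which this bound is standard. Any two vertices are joined by at most three moves of length at most $Cd$, each inside one rectangle, and resistance is a metric. Only finitely many other frames occur.

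Let $R^{(n)}$ be the resistance between the $n$-squares containing $x$ and $y$, in the graph of all $n$-squares. We claim that

$$R^{(n-1)}\le(1+C\varepsilon_n^2)R^{(n)}+C\ln b_n.\tag{4}$$

If these two squares coincide, this follows from the frame bound. Otherwise take the unit current flow between them, whose bond currents are at most 1.

In a square without a source, the four outward currents are the increments of a function on its corners. Lemma 2 refines them to a source-free flow that avoids the hole and is spread evenly over each side.

In the square containing $x$, subtract one unit from the outward current through the left side, and refine the remainder in the same way. Then add a unit flow from the subsquare of $x$ that leaves evenly through the left side. By the frame bound and convexity, the energy in this square is at most $C\ln b_n$. Treat the square containing $y$ likewise. The refined flows match across sides, which proves (4).

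Since $\prod(1+C\varepsilon_n^2)<\infty$, iteration gives $R_m(x,y)\le C\ln(2L_{n-1}+|x-y|)$ whenever $x$ and $y$ lie in one $n$-square.

For general $x,y$, take the least $n$ for which their $n$-squares touch or coincide. If $n\ge1$, then $|x-y|\ge L_{n-1}$. All cells along the boundary of an $n$-square are present. If two $n$-squares share only a corner, one of the other two cells at that corner is present, because holes are disjoint squares. Thus $x$ and $y$ are joined by at most two bonds and two moves of length at most $C|x-y|$ within single $n$-squares. The triangle inequality completes the proof. ∎

Fix $M=10^5$, and choose $n_0\ge1$ so that $\varepsilon_n\le M^{-16}$ for $n>n_0$. Define the scales

$$r_k=L_{n_0}M^{k+1},\qquad k\ge-1 .$$

A *$k$-block* is a square of the grid $r_k\mathbb Z^2$. For a $k$-block $B$, let $B[i]$ be the concentric closed square of side $(2i+1)r_k$. Distances between blocks are measured in the maximum norm, in units of $r_k$.

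**Lemma 4.** *If $B[8]$ meets no face of side greater than $r_k$, there is a spin wave $a\in\Omega_0$ with $0\le a\le1$, with $a=1$ on $B[1]$ and $a=0$ outside $B[6]$, and with $c\le\mathcal E(a)\le C$.*

*Proof.* Write $r=r_k$, and let $j$ be the largest index with $L_j\le r$. Holes meeting $B[8]$ have level at most $j+1$. If $s_{j+1}\le r$, the holes of level $j+1$ project onto each axis as intervals of length at most $r$, with gaps longer than $3r/4$.

We can therefore choose a product of two one-dimensional cutoffs, each of slope at most $2/r$, which equals 1 on $B[2]$, vanishes outside $B[5]$, and is constant on every hole of level greater than $j$. Restrict it to the corners of the $j$-squares. The sum of $e$ over these squares is at most $C$.

Apply Lemma 2 at levels $j,\dots,1$, and define midpoint values by averaging. The energy stays bounded, and $L_j\le r$ gives the stated values on $B[1]$ and outside $B[6]$. Finally, each of the at least $r$ horizontal lattice lines through $B$ contributes at least $c/r$ to $\mathcal E(a)$. ∎

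### 2.3. Two operations on the integral

For a square $X$ with $|X|$ nodes, set

$$\|f\|_X^2=\mathcal E_X(f)+|X|^{-1}\sum_{v\in X}f_v^2 .$$

A *term on $X$* is a real $C^2$ function $\Phi$ on $\Omega$ that depends only on $h|_X$ and satisfies $\Phi(h+1)=\Phi(h)$. Its norm is

$$\|\Phi\|=\sup|\Phi(h)|+\sup|\Phi'(h)f|+\tfrac12\sup|\Phi''(h)(f,g)|,$$

with suprema over all $h$ and all $\|f\|_X,\|g\|_X\le1$. This norm is submultiplicative. Enlarging $X$ by a bounded factor increases it by at most a bounded factor.

A term is *neutral* if it is invariant under all constant shifts. It is *charged* if $\int_0^1\Phi(h+t)\,dt=0$. Averaging over $t$ splits any term into a neutral part of no larger norm and a charged part. For a neutral term $U$, the Poincaré inequality on the full square grid gives

$$|U''(f,g)|\le C\|U\|\,\mathcal E_X(f)^{1/2}\mathcal E_X(g)^{1/2}.\tag{5}$$

At scale $k$ we use potentials of the form

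$$V=\frac\kappa2\mathcal E^A+\sum U,\tag{6}$$

where each $j$-block $B$, for $j\le k$, carries at most two neutral terms $U$ on $B[9]$, of norm at most $Cz_j$. The numbers $z_j$, defined below, satisfy $\sum z_j\le C\kappa^2$. Squares of one scale have bounded overlap. By (5), any collection of the terms $U$ lying in a set $X$ therefore obeys

$$\Big|\sum U''(f,g)\Big|\le C\kappa^2\,\mathcal E_X(f)^{1/2}\mathcal E_X(g)^{1/2}.\tag{7}$$

From now on $\kappa$ is sufficiently small. In particular, $V$ is convex.

The first operation averages along a spin wave.

**Lemma 5.** *Let $B$ and $a$ be as in Lemma 4, and let $p_h(t)$ be the probability density proportional to $e^{-V(h+ta)}$. Let $K$ be a charged term on $B[1]$, or let $P\subset B[1]$ be a hole of side greater than $r_{k-1}$. Then*

$$\bar K(h)=\int K(h+t)\,p_h(t)\,dt,\qquad K^P(h)=\sum_{j\in\mathbb Z}p_h(j-h_P)-1$$

*are charged terms on $B[25]$, with*

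$$\|\bar K\|\le C\sqrt\kappa\,\|K\|,\qquad \|K^P\|\le C\sqrt\kappa .$$

*In an integral against $e^{-V}$ whose other factors are invariant under $h\mapsto h+ta$, one may replace $1+K$ by $1+\bar K$, or $\delta_{\mathbb Z}(h_P)$ by $1+K^P$.*

*Proof.* Both new functions are constant along the lines $h+\mathbb Ra$. Integrating first along these lines proves the last assertion, since $a=1$ on $B[1]$. The density $p_h$ is unchanged by constant shifts of $h$, so both functions are charged.

Only the parts of $V$ that meet $B[6]$ vary along $a$, and they lie in $B[25]$. Let $W(t,h)$ be their sum evaluated at $h+ta$. By (7) and Lemma 4, $\partial_t^2W\ge c\kappa$. All second derivatives of $W$, in $t$ and in directions $f,g$ of norm at most 1, are bounded by $C\kappa$.

Let $t_0$ minimize $W$, and put $u=\sqrt\kappa(t-t_0)$. Then

$$p_h(t)\le C\sqrt\kappa\,e^{-cu^2},\qquad|\partial_tW|\le C\sqrt\kappa\,|u| .$$

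Write $\mathbb E$ for expectation under $p_h$, and set $S_f=\partial_fW-\mathbb E\,\partial_fW$. The bound on mixed derivatives gives $|S_f|\le C\sqrt\kappa(1+|u|)$. Moreover,

$$\partial_fp=-S_fp,\qquad\partial_f\partial_gp=\big(S_fS_g-\mathbb ES_fS_g-\partial_f\partial_gW+\mathbb E\,\partial_f\partial_gW\big)p .$$

Consequently

$$|\partial_tp|+|\partial_fp|+|\partial_f\partial_gp|\le C\kappa\,e^{-cu^2}.\tag{8}$$

The integral of the right side over $t$, and its sum over any translate of $\mathbb Z$, are at most $C\sqrt\kappa$.

In $\bar K$ and its derivatives, every contribution containing a derivative of $p$ is bounded directly by (8). Every other contribution is the integral of $p$ against a periodic function of $t$ with mean zero, bounded by $C\|K\|$. One integration by parts bounds it by $C\|K\|\int|\partial_tp|\,dt$.

Comparing the sum with the integral gives $|K^P|\le\int|\partial_tp|\,dt$. To differentiate $K^P$, replace $f$ by $f-f_Pa$, which leaves the derivative unchanged. This direction vanishes on $P$. It has bounded norm, because $P$ contains a fixed fraction of the nodes of $B[25]$. The derivatives now fall only on $p_h$, and (8) applies. ∎

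The second operation separates the charged terms from one another.

**Lemma 6.** *For a finite set $\mathcal I\subset\mathbb Z^2$, the product $\prod_{i\in\mathcal I}(1+K_i)$ is a convex combination, with weights independent of the $K_i$, of products*

$$\prod_{Y\in\mathcal Y}\Big(1+c_Y\prod_{i\in Y}K_i\Big).$$

*The members of $\mathcal Y$ are disjoint nonempty subsets of $\mathcal I$ of diameter less than $7\times10^4$, and $1\le c_Y\le C$. Every one-point member is at distance greater than 32 from all other members.*

*Proof.* Start with the family of all one-point sets, and color $\mathbb Z^2$ by residues modulo 33. Treat the $33^2$ colors in turn. While a member $\{i\}$ of the current color is within distance 32 of another member $Y$, apply

$$(1+\Phi)(1+\Psi)=\tfrac13(1+3\Phi)+\tfrac13(1+3\Psi)+\tfrac13(1+3\Phi\Psi)$$

to their factors. In the three terms, $Y$ is deleted, $\{i\}$ is deleted, or $i$ joins $Y$. The number of members decreases, so the process ends. An isolated member stays isolated.

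A point joining $Y$ is within distance 32 of a point of another color, which was already in $Y$ when the round began. Diameters thus grow by at most 64 per round, and $64\cdot33^2<7\times10^4$. Each factor 3 in $c_Y$ records either a point joining $Y$ or the deletion of a member with a point within distance 32 of $Y$. The number of such events is bounded. ∎

### 2.4. Iteration over scales

At stage $k$, the exterior and the holes of side greater than $r_{k-1}$ are called *pinned*. Put $\zeta=\kappa^{1/3}$, and assume $\zeta\le M^{-4}$.

For each level $n\le m$ with $s_n>r_{-1}$, define $k_n$ and $k_n'$ by

$$r_{k_n-1}<s_n\le r_{k_n},\qquad r_{k_n'+1}\le L_n<r_{k_n'+2}.$$

The intervals $[k_n,k_n']$ are disjoint, because $s_{n+1}\ge L_n$. The number $j_n=k_n'+1-k_n$ satisfies $M^{j_n+2}>1/\varepsilon_n\ge M^{16}$. Hence $j_n>14$ and

$$\zeta^{j_n}\le\kappa^2M^{-4(j_n-6)}\le\kappa^2M^{-2(j_n+2)}\le\kappa^2\varepsilon_n^2.\tag{9}$$

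For $k\in[k_n,k_n']$, *mark* the $k$-blocks that contain the center of a level-$n$ hole, taking blocks half-open for this purpose. These centers are at least $Mr_k$ apart. They are at least $Mr_k/2$ from the exterior and from all holes of higher level.

Set $w_k=\zeta^{k-k_n}$ for $k_n<k\le k_n'$, and $w_k=0$ otherwise. Define

$$z_0=\kappa^2,\qquad z_{k+1}=\tfrac12z_k+\kappa^2\sum_{n:\,k_n'=k}\varepsilon_n^2 .$$

Then $\sum z_k\le2\kappa^2(1+\sum\varepsilon_n^2)$, as required for (7).

A *$k$-state* is an integral

$$\int_{\Omega_0}e^{-V(h)}\prod_B\big(1+K_B(h)\big)\prod_{P\text{ pinned hole}}\delta_{\mathbb Z}(h_P)\,dh .$$

Here $V$ has the form (6), with at most one neutral term per $k$-block. For each $k$-block $B$, $K_B$ is a charged term on $B[1]$. Its norm is at most $z_k$ if $B$ is unmarked, and at most $z_k+w_k$ if $B$ is marked.

**Proposition.** *For small $\kappa$, uniformly in $m$,*

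$$Z^A=\sum_\alpha\lambda_\alpha\int_{\Omega_0}e^{-V^A_\alpha(h)}\,dh,\tag{10}$$

*where the sum is finite, the weights $\lambda_\alpha>0$ do not depend on $A$, and each $V_\alpha^A$ has the form (6). The terms for $A=0$ are even in $h$. If $A=\nabla\sigma$ on the square of a term $U$, with $\sigma\in\Omega$ integer-valued, then*

$$U^A(h)=U^0(h+\sigma).\tag{11}$$

*Proof.* We show that $Z^A$ is a 0-state, and that every $k$-state is a convex combination of $(k+1)$-states.

Given the midpoint variables, the face heights in (2) are independent. Let $F$ be a face of side at most $r_{-1}$, with $d_F\le C$ outgoing links. Let $\bar h_F$ be the average, over these links, of the midpoint value plus $A_\ell$. Poisson summation allows us to replace $\delta_{\mathbb Z}(h_F)$ by

$$1+2\sum_{j\ge1}e^{-\pi^2j^2/(\kappa d_F)}\cos(2\pi j\bar h_F).$$

Assign each such factor to a 0-block $B$ meeting $F$. The product assigned to $B$ has the form $1+N+K$, where $N$ is neutral and $K$ is charged on $B[1]$, both with norm at most $Ce^{-c/\kappa}$. Write

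$$1+N+K=(1+N)\Big(1+\frac K{1+N}\Big),\tag{12}$$

and include $-\ln(1+N)$ in $V$. The quotient is still charged, so this is a 0-state.

The passage from $k$ to $k+1$ has five steps.

*(i) Absorb factors near pinned faces.* Suppose $B[8]$ meets a pinned face $P$. Since $h_P$ is an integer, we may replace $K_B(h)$ by $K_B(h-h_P)$, which is a neutral term on $B[9]$. Its norm is at most $C\|K_B\|$, because $P\cap B[9]$ contains a square of side $r_{k-1}$. Marked blocks with $w_k>0$ are far from pinned faces, so this norm is at most $Cz_k$. Move the factor into $V$ by taking its logarithm.

*(ii) Release holes.* If $k=k_n$, apply Lemma 5 to each level-$n$ hole $P$, using the spin wave of its marked block $B$. This spin wave vanishes on the other pinned faces. By (i), it also vanishes on the squares of all remaining factors. Different holes do not interfere, since marked blocks are far apart. The constraint on $P$ becomes a factor $1+K^P$, which we attach to $B$.

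*(iii) Separate.* Apply Lemma 6 to the factors now present, indexed by their blocks, and fix one term of the convex combination.

*(iv) Average.* Apply Lemma 5 to each one-point member that was not created in (ii). By (i), its spin wave exists and vanishes on pinned faces. By (iii), the spin wave vanishes on $B'[25]$ for every other surviving block $B'$. The replacements can therefore be made one after another.

*(v) Regroup.* Assign each factor to a $(k+1)$-block $B'$ containing one of its blocks. By the choice of $M$, it is a term on $B'[1]$. At most $M^2$ factors are assigned to $B'$.

An unmarked one-point member now has norm at most $C\sqrt\kappa\,z_k$. A member with several points contains at most one marked block, and every constituent has norm at most $C\zeta$. Its norm is therefore at most $C\zeta z_k$. The product assigned to $B'$ can thus be written as

$$(1+\Phi_1)(1+\Phi_2),\qquad\|\Phi_2\|\le C\zeta z_k .$$

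Here $\Phi_1$ comes from a marked one-point member, and is zero if there is none. It is charged. Its norm is at most $C\sqrt\kappa$ when $k=k_n$, and at most $C\sqrt\kappa(z_k+w_k)$ otherwise.

Since $\Phi_1$ is charged, the neutral part $N$ of the product minus 1 has norm at most $2\|\Phi_2\|$. Apply (12). For small $\kappa$, the new neutral term has norm at most $z_{k+1}$. The new charged term has norm at most $z_k/2$ if $B'$ contains no marked $k$-block, and at most

$$\tfrac12z_k+\zeta^{\,k+1-k_n}$$

otherwise. For $k<k_n'$, the second summand is $w_{k+1}$ and $B'$ is marked. For $k=k_n'$, it is covered by $z_{k+1}$ because of (9). We have obtained a $(k+1)$-state.

Once $r_{k-1}\ge L_m$, no hole is pinned and step (i) absorbs every remaining factor. This gives (10).

All choices of blocks, faces, spin waves and weights can be fixed independently of $A$. For $A=0$, every operation preserves evenness. Finally, each new term is built only from links, constraints and terms inside its own square, and each operation commutes with an integer shift $h\mapsto h+\sigma$. Induction gives (11). ∎

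## 3. Results and Discussion

We first prove the lower bound, and then the upper bounds that make the criterion sharp.

*Proof of part (b).* Fix $\alpha$ in (10). Let $g$ attain the minimum in (3), and write $R=R_m(x,y)$. Then

$$\mathcal E^A(h+g)=\mathcal E(h)+R\qquad(h\in\Omega_0).$$

Consider a term $U$ of scale $j$ whose square $X$ contains neither $x$ nor $y$. The circulation of $A$ vanishes around every cell of $X$, so $A=\nabla\sigma$ there for an integer-valued $\sigma$. Each face meets $X$ in a connected set, on which $A=0$, so we may take $\sigma\in\Omega$. Equations (11) and (5) give

$$U^A(h+g)\le U^0(h)+(U^0)'(h)(g+\sigma)+Cz_j\,\mathcal E^A_X(g).$$

At each scale, only a bounded number of terms have $x$ or $y$ in their square. For these, $U^A(h+g)\le U^0(h)+Cz_j$. Summing over all terms, and using $R\ge1/4$, we obtain

$$V^A_\alpha(h+g)\le V^0_\alpha(h)+\Lambda(h)+\Big(\frac\kappa2+C\kappa^2\Big)R ,$$

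where $\Lambda$ is bounded and odd in $h$.

The measure $e^{-V_\alpha^0}dh$ is even, so Jensen's inequality removes $\Lambda$. Summing over $\alpha$ yields

$$\Gamma^{\rm V}(x,y)\ge\exp\Big[-\Big(\frac\kappa2+C\kappa^2\Big)R_m(x,y)\Big].$$

With $\kappa=10/\beta$ and $\beta$ large, Lemma 1 gives the first inequality in (1). Lemma 3 gives the second. ∎

*Proof of part (a).* The McBryan-Spencer inequality [14] states that, for any real function $\psi$ on the sites,

$$\Gamma_m(x,y)\le\exp\Big[\psi_y-\psi_x+\beta\sum_{\langle u,v\rangle}\big(\cosh(\psi_u-\psi_v)-1\big)\Big].$$

Let $d=|x-y|\ge2$ and $t>0$. Choose

$$\psi_u=t\,[f(u-x)-f(u-y)],\qquad f(u)=\ln_+\frac{d/2}{\max(|u|,1)} .$$

Then $\psi_x-\psi_y=2t\ln(d/2)$. Consider a site at distance $\rho\ge2$ from $x$ or $y$, inside the corresponding disc of radius $d/2$. Its right and upper bonds together contribute at most $t^2/(2\rho^2)+O(\rho^{-3})$ to the sum. Bonds near the centers or boundaries of the two discs contribute $O(1)$ in total.

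Fix $n$. Each square of the grid $L_n\mathbb Z^2$ contains at most $\delta_nL_n^2$ sites. The sum is therefore at most $2\pi\delta_nt^2\ln d+O(1)$, where the error depends on $n$ and $t$ but not on $m$. Taking $t=1/(2\pi\beta\delta_n)$ gives

$$\Gamma_m(x,y)\le C_{n,\beta}\,|x-y|^{-1/(2\pi\beta\delta_n)} .$$

Since $\delta_n\downarrow\delta$, this proves the first assertion.

The Lieb-Rivasseau form of Simon's inequality [15], together with Ginibre monotonicity [12], gives

$$\Gamma_m(x,y)\le\sum_{u:\,\|u-x\|_\infty=r}\Gamma_m(x,u)\,\Gamma_m(u,y)\qquad\text{if }\|x-y\|_\infty>r .$$

Let $\Gamma^*(r)$ be the supremum of $\Gamma_m(x,u)$ over all $m$ and all pairs with $\|x-u\|_\infty=r$. The sum has at most $8r$ terms, so iteration gives uniform exponential decay as soon as

$$8r\,\Gamma^*(r)<1\quad\text{for one }r.\tag{13}$$

If $2\pi\beta\delta<1$, we may take $\eta>1$ in the first assertion, and (13) holds for large $r$. ∎

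These bounds identify the transition. Define $T_c$ as the infimum of the temperatures with uniform exponential decay. By Ginibre monotonicity, that decay holds for all $T>T_c$. For $0<T<T_c$, condition (13) fails, so $\Gamma^*(r)\ge1/(8r)$ for every $r$, while part (a) still excludes long-range order. The theorem gives

$$T_c>0\iff\sum_n\Big(\frac{l_n}{b_n}\Big)^2<\infty,\qquad k_BT_c\le2\pi J\prod_n\Big(1-\frac{l_n^2}{b_n^2}\Big).$$

The susceptibility distinguishes the two cases. Up to normalization, the zero-field susceptibility per site is

$$\chi_m=\beta N_m^{-1}\sum_{x,y}\Gamma_m(x,y).$$

For zero area it is bounded in $m$ at every $T>0$, as the simulations of Ref. 2 suggested for $b_n=3$, $l_n=1$. For positive area and $\beta\ge\beta_0$, equation (1) gives $\chi_m\ge cN_m^{1-C/\beta}$, which diverges at low temperature.

Fractal dimension does not determine which case occurs. Take

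$$l_n=1,\qquad b_n=2\lceil n^p\rceil+1,\qquad p>0 .$$

All these carpets are infinitely ramified. Since $\varepsilon_n\to0$, they all have $D=\lim\ln N_n/\ln L_n=2$, and none satisfies the hypothesis of Ref. 3. They have a BKT phase for $p>1/2$, and exponential decay at every temperature for $p\le1/2$.

## 4. Conclusions

The XY-model on a Sierpiński carpet with parameters $(b_n,l_n)$ has a BKT phase exactly when the carpet has positive area. In that case the low-temperature correlations are bounded above and below by powers of the distance, with exponents proportional to $T$, uniformly in the system size and in the positions of the two spins. The absence of a transition on the standard carpet is one instance of the zero-area case, which also includes carpets of dimension two. The proof does not give the value of $T_c$, the exact decay exponent, or the behavior of the helicity modulus at the transition.
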